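\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{notcon}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hZ}{\widehat{Z}}
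\newcommand{\hT}{\widehat{T}}
\newcommand{\hS}{\widehat{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Cone structures and quotients of\\ rational homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G/P$ be the rational homogeneous space of a long simple root and let $Z$ be its variety of minimal rational tangents (VMRT). Hwang and Neusser characterized the cone structure of $G/P$, among bracket-generating $Z$-isotrivial cone structures in dimension $\dim G/P$, by the vanishing of two torsions of a conic connection. For $G$ of rank at least three and $Z$ non-linear, we drop the assumptions on dimension, isotriviality and brackets, and ask only that the fibers be isomorphic to $Z$ as polarized manifolds. We show that every leaf of such a torsion-free cone structure is locally the quotient of $G/P$ by a subalgebra of $\g$, whose $P$-conjugacy class is a complete invariant. For $(B_n,\alpha_{n-1})$ and $(F_4,\alpha_2)$ a third torsion has to vanish, and this condition cannot be omitted. Outside these two types we deduce that a projective manifold with a bracket-generating VMRT-structure of this kind is birational to a quotient of $G/P$ by an algebraic group.
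\end{abstract}

\noindent\textbf{Keywords.} cone structures, conic connections, rational homogeneous spaces, varieties of minimal rational tangents, Lie algebra actions

\section*{Introduction}

All manifolds, bundles and maps in this article are holomorphic. A vector bundle and its sheaf of sections are denoted by the same symbol.

A cone structure $\cC\subset\PP TM$ singles out a projective manifold of directions at each point of $M$, and a conic connection $\cF$ provides a curve in each of these directions. The tangent directions of minimal rational curves on a uniruled projective manifold are the main example in algebraic geometry. For these VMRT-structures two local invariants of $\cF$ vanish, the characteristic torsion $\tau_\cF$ and the cubic torsion $\chi_\cF$. One would like to know how far this vanishing, together with the type of the fibers, determines the cone structure.

Let $\g=\bigoplus_i\p_i$ be the grading of a simple Lie algebra given by a long simple root $\alpha$, and put $V=\p_{-1}$. The lines on the corresponding space $G/P$ define a cone structure $\cC^{G/P}$, whose fiber is the highest weight orbit $Z\subset\PP V$. Hwang and Neusser proved the following local form of the recognition theorems of Mok \cite{Mok} and Hong--Hwang \cite{HH}.

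\begin{thm}[{\cite[Theorem 4.41]{HN}}]\label{t.HN}
Assume $\g\neq A_2,B_2$. Let $\cC\subset\PP TM$ be a cone structure such that
\begin{itemize}
\item[(I)] each fiber, inside its linear span, is projectively isomorphic to $Z\subset\PP V$;
\item[(II)] $\dim M=\dim G/P$;
\item[(III)] the distribution spanned by $\cC$ is bracket-generating.
\end{itemize}
If $\cC$ has a conic connection with $\tau_\cF=\chi_\cF=0$, then it is locally isomorphic to $\cC^{G/P}$.
\end{thm}

Later work has concentrated on isotrivial cone structures whose fibers span the tangent spaces. Hwang and Li \cite{HL} gave a criterion on the fiber under which $\tau_\cF=0$ forces the associated $G$-structure to have a torsion-free connection. \v Cap and Neusser \cite{CN} obtained this conclusion for the varieties $Z$ of the contact gradings other than $B_3$. Here $\dim M=\dim G/P-1$, and they observed that non-flat examples with $\tau_\cF=\chi_\cF=0$ exist. These come from special symplectic connections, which Cahen and Schwachh\"ofer \cite{CSw} had described as local quotients of $G/P$ by one vector field (see also \cite{CSa}). Liu \cite{Liu} then determined all flag varieties satisfying the criterion of \cite{HL}. His list shows that, among our varieties $Z$, this method does not go beyond the symmetric and contact gradings.

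We describe what happens when (I), (II) and (III) are all removed. From now on, $\g$ has rank at least three and $G/P$ is not a projective space (Remark \ref{r.excluded} explains why). We say that $\cC$ is \emph{of type $Z$} if each $(\cC_x,\cO(1))$ is isomorphic to $(Z,\cO(1))$. Thus $\cC_x$ may be any isomorphic linear projection of $Z$, and its projective equivalence class may vary with $x$.

Let $\hS\subset V$ be the cone over the secant variety of $Z$. Call a subalgebra $\h\subset\g$ \emph{admissible} if
$$\h\cap(\hS+\p)=0 .$$
The orbits of such an $\h$ foliate a neighborhood of the base point of $G/P$, and $\cC^{G/P}$ descends to a cone structure of type $Z$ on the germ $M_\h$ of the leaf space. Our main result is that there are no other examples. One qualification is needed. For $(B_n,\alpha_{n-1})$ and $(F_4,\alpha_2)$, which we call the pairs of \emph{mixed type}, a conic connection with $\tau_\cF=0$ has a further invariant, the mixed torsion $\sigma_\cF$ of Definition \ref{d.mixed}.

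\begin{thm}\label{t.main}
Let $\cC$ be a cone structure of type $Z$ on a manifold $M$ of arbitrary dimension, with a conic connection satisfying $\tau_\cF=\chi_\cF=0$. In the mixed types assume also $\sigma_\cF=0$.
\begin{itemize}
\item[(1)] Through each $x\in M$ there is a germ of submanifold $M'$ with $\cC|_{M'}\subset\PP TM'$, which is isomorphic, with this cone structure, to $M_\h$ for an admissible subalgebra $\h$. It is open in $M$ if and only if $\cC$ is bracket-generating at $x$.
\item[(2)] Every $M_\h$ satisfies the hypotheses. The germs $M_\h$ and $M_{\h'}$ are isomorphic if and only if $\h$ and $\h'$ are conjugate under $P$.
\end{itemize}
\end{thm}

The flat structure of Theorem \ref{t.HN} is the case $\h=0$. The structures of \cite{CN,CSw} correspond to contact gradings and $\dim\h=1$. Theorem \ref{t.main} also answers the classification problem in \cite[Question 1.1(1)]{Liu} for fibers to which the criterion of \cite{HL} does not apply (Corollary \ref{c.isotrivial}). Among them are $\PP^{k}\times Q^m$ with $k,m\geq2$, the Grassmannians of $3$-planes in $\C^7$ and $\C^8$, and the spinor variety of $D_7$. Example \ref{e.mixed} shows that the condition $\sigma_\cF=0$ is needed in every mixed type. We do not classify the structures with $\sigma_\cF\neq0$.

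The local classification has a global consequence.

\begin{thm}\label{t.global}
Assume that $(\g,\alpha)$ is not of mixed type. Let $X$ be a projective manifold with a family of minimal rational curves whose VMRT at a general point is smooth and isomorphic to $(Z,\cO(1))$ as a polarized manifold. Suppose that the VMRT-structure is bracket-generating at a general point. Then there are an algebraic subgroup $H\subset G$ and a dominant rational map $G/P\dashrightarrow X$ which sends general lines to minimal rational curves and identifies $\C(X)$ with $\C(G/P)^H$. In particular, $X$ is unirational.
\end{thm}

Groups $H$ of positive dimension occur even when $b_2(X)=1$; see Example \ref{e.Kronecker}.

The proof of Theorem \ref{t.HN} starts from a Cartan connection of type $(G,P)$ on $M$, which cannot exist without (II). We construct its inverse instead, namely an action of $\g$ on a principal $P$-bundle over $M$. This action need be neither free nor transitive. Since $\p_-$ is defined by quadratic relations, it is enough to find vector fields indexed by $V$ that satisfy these relations. We remove their failure degree by degree, as in Tanaka's normalization procedure \cite{Tanaka}. The difficulty is that the first Bianchi identities take values in $TM$, where part of $\p_-$ has been lost, so that Kostant's theorem does not apply to the first two obstructions. We deal with these by means of the projective geometry of $Z$, in Lemmas \ref{l.torsion} and \ref{l.curvature}.

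Section \ref{s.cone} fixes the terminology on cone structures, and Section \ref{s.alg} contains the algebraic results. In Section \ref{s.action} we construct the action of $\g$ and prove Theorem \ref{t.main}. Theorem \ref{t.global} is proved in Section \ref{s.vmrt}.

\section{Cone structures and their torsions}\label{s.cone}

\subsection{Conic connections}

The material in this subsection is from \cite[Section 1]{HN}. A hat denotes an affine cone or an affine tangent space.

\begin{defin}
A \emph{cone structure} is a closed submanifold $\cC\subset\PP TM$ for which the projection $p:\cC\to M$ is a submersion. Let $\cV=\ker Tp$, and let $\cD^{-1}_z\subset\cD^{-2}_z$ be the preimages under $T_zp$ of the line $\hat z$ and of $\hT_z\cC_{p(z)}$. A \emph{conic connection} is a line subbundle $\cF$ with $\cD^{-1}=\cF\oplus\cV$. It is \emph{characteristic}, written $\tau_\cF=0$, if $[\cF,\cD^{-2}]\subset\cD^{-2}$.
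\end{defin}

Let $q:\cD^{-2}\to\cD^{-2}/\cD^{-1}$ be the projection and let $f$ be a local generator of $\cF$. Then $v\mapsto q[f,v]$ is an isomorphism $\cV\cong\cD^{-2}/\cD^{-1}$.

\begin{defin}
Let $\cF$ be characteristic. For a section $v$ of $\cV$ define a section $\nabla_fv$ of $\cV$ (called $w(f,v)$ in \cite{HN}) and a section $\tilde\chi(f)v$ of $\cD^{-2}/\cD^{-1}$ by
$$q[f,\nabla_fv]=\tfrac12\,q[f,[f,v]],\qquad
\tilde\chi(f)v=-q\bigl[f,[f,[f,v]-\tfrac32\nabla_fv]\bigr].$$
Then $\tilde\chi(f)$ is tensorial in $v$, so it can be viewed as an endomorphism of $\cV$. Its trace-free part is the \emph{cubic torsion} $\chi_\cF$, whose vanishing does not depend on $f$.
\end{defin}

\begin{lem}[{\cite[Proposition 1.21, Lemmas 1.22 and 1.26]{HN}}]\label{l.HN}
\leavevmode
\begin{itemize}
\item[(1)] A cone structure with connected non-linear fibers has at most one characteristic conic connection.
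\item[(2)] For a non-vanishing function $h$ one has $\nabla_f(hv)=h\nabla_fv+(f\cdot h)v$ and $\nabla_{hf}v=h\nabla_fv+\frac12(f\cdot h)v$.
\end{itemize}
\end{lem}

\subsection{Cone structures of a given polarized type}

Let $Z\subset\PP V$ be a connected closed submanifold with $H^0(Z,\cO(1))=V^*$ and $H^1(Z,\cO)=0$. The letter $u$ always denotes a non-zero vector of $\hZ$, and $\hT_u\subset V$ is the tangent space of $\hZ$ at $u$. The closed cone $\hS$ over the secant variety is the union of $\hZ+\hZ$ and of all $\hT_u$. A linear map defined on $V$ embeds $Z$ if and only if its kernel meets $\hS$ only in $0$.

\begin{defin}
A \emph{frame} of a cone structure $\cC$ at $x$ is a linear map $e:V\to T_xM$ which induces an isomorphism $Z\to\cC_x$. It need not be injective or surjective. The cone structure is \emph{of type $Z$} if it has a frame at every point. It is \emph{bracket-generating at $x$} if the non-vanishing local vector fields with values in $\widehat\cC$, together with their iterated brackets, span $T_xM$.
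\end{defin}

As $H^0(Z,\cO(1))=V^*$, a frame is the same as an isomorphism of $(Z,\cO(1))$ with $(\cC_x,\cO(1))$. So this definition agrees with the one in the introduction.

\begin{lem}\label{l.frames}
The frames of a cone structure of type $Z$ form a principal $\Aut(\hZ)$-bundle over $M$.
\end{lem}

\begin{proof}
By the preceding remark, $\Aut(\hZ)$ acts simply transitively on the frames at a point. By the Fischer--Grauert theorem, a frame at $x$ extends to a trivialization $\cC\cong M\times Z$ near $x$. Since $H^1(Z,\cO)=0$, the tautological line bundle of $\cC$ is the pull-back of $\cO_Z(-1)$ after shrinking $M$. Its inclusion in $p^*TM$ is then a holomorphic family of frames.
\end{proof}

\section{Parabolic subalgebras and their highest weight cones}\label{s.alg}

\subsection{The cone of a long simple root}

\begin{notcon}\label{n.g}
Let $\g$ be simple of rank at least three and let $\alpha$ be a long simple root, with $(\g,\alpha)\neq(A_n,\alpha_1),(A_n,\alpha_n)$. For the associated grading put
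$$\p^m=\bigoplus_{i\geq m}\p_i,\qquad \p=\p^0,\qquad \p_-=\bigoplus_{i<0}\p_i,\qquad V=\p_{-1}\cong\p^{-1}/\p .$$
Let $P=P_0\ltimes P_+$ be the group of automorphisms of $\g$ preserving all $\p^m$, and let $G=\Aut_0(\g)P$. The base point of $G/P$ is $o$. For a positive root $\beta$, let $u_\beta$ span $\g_{-\beta}$. Let $Z\subset\PP V$ be the $P_0$-orbit of $[u_\alpha]$, so that $\hT_u=[\p_0,u]$. The simple roots adjacent to $\alpha$ in the Dynkin diagram are called its \emph{neighbors}.
\end{notcon}

We use the following standard facts; see \cite[Proposition 2.17, proof of Theorem 4.15, and Section 5]{HN}.

\begin{itemize}
\item[(Z1)] $Z$ is non-linear and projectively normal, $\dim Z\geq2$, and $P_0=\Aut(\hZ)$. Moreover $[u,\hT_u]=0$ in $\g$.
\item[(Z2)] The neighbors $\alpha_j$ define a grading $\p_0=\n_-\oplus\q_0\oplus\n_+$ of depth one, and $\q_0\oplus\n_+$ is the stabilizer of $[u_\alpha]$. Accordingly $Z=\prod_jZ_j$ is a product of irreducible Hermitian symmetric spaces, one for each neighbor. The restriction of $\cO(1)$ to $Z_j$ is the ample generator of the Picard group if $\alpha_j$ is long, and its square if $\alpha_j$ is short.
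\item[(Z3)] A short neighbor exists only for $(C_n,\alpha_n)$, $(B_n,\alpha_{n-1})$ and $(F_4,\alpha_2)$. In these cases
$$V=E\otimes S^2U,\qquad \hZ=\{\epsilon\otimes\xi^2:\epsilon\in E,\ \xi\in U\},$$
where $(\dim E,\dim U)$ is $(1,n)$, $(n-1,2)$ and $(2,3)$ respectively. The algebra $\p_0$ is the image of $\mathfrak{gl}(E)\oplus\mathfrak{gl}(U)$, and the short neighbor corresponds to the factor $\PP U$.
\end{itemize}

Thus the mixed types are those cases of (Z3) in which $Z=\PP E\times\PP U$ has two factors. The polarization distinguishes the factors, so the vertical bundle of a cone structure of type $Z$ splits as $\cV=\cV_E\oplus\cV_U$.

\begin{defin}\label{d.mixed}
Let $\cF$ be a characteristic conic connection on a cone structure of type $Z$. In the mixed types, its \emph{mixed torsion} $\sigma_\cF:\cF\otimes\cV_U\to\cV_E$ sends $f\otimes v$ to the $\cV_E$-component of $\nabla_fv$. This is a bundle map by Lemma \ref{l.HN}(2). In all other types we put $\sigma_\cF=0$.
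\end{defin}

\subsection{Generators, relations and cohomology}

\begin{notcon}
Let $W\subset\Lambda^2V$ be the kernel of the bracket $\Lambda^2V\to\p_{-2}$. Define $\Delta:\Lambda^3V\to V\otimes\Lambda^2V$ by letting $\Delta(a_1\wedge a_2\wedge a_3)$ be the cyclic sum of $a_1\otimes a_2\wedge a_3$, and put $K=\Delta^{-1}(V\otimes W)$. For $y\in\g$, $\psi\in\Hom(V,\g)$ and $R\in\Hom(W,\g)$ define maps $\partial y$, $\partial\psi$ and $\partial R$ on $V$, $W$ and $K$ by
\begin{gather*}
\partial y(a)=[a,y],\qquad
\partial\psi\Bigl(\sum a_i\wedge a_i'\Bigr)=\sum\bigl([a_i,\psi(a_i')]-[a_i',\psi(a_i)]\bigr),\\
\partial R(c)=\sum[a_i,R(w_i)]\quad\text{if }\Delta c=\sum a_i\otimes w_i .
\end{gather*}
For each integer $r$ we obtain a complex
\begin{equation}\label{e.complex}
0\to\p_r\to\Hom(V,\p_{r-1})\to\Hom(W,\p_{r-2})\to\Hom(K,\p_{r-3}).
\end{equation}
\end{notcon}

The next proposition is a consequence of Kostant's theorem \cite[Theorem 5.14]{Kostant}. Part (1) is known from \cite{HM02}, and the reduction to \eqref{e.complex} is the usual Koszul argument for quadratic algebras.

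\begin{prop}\label{p.Kostant}
\leavevmode
\begin{itemize}
\item[(1)] $W$ is spanned by the elements $u\wedge a$ with $a\in\hT_u$, and $\p_-$ is the Lie algebra with generators $V$ and relations $W$.
\item[(2)] $K$ is spanned by those elements $u\wedge a\wedge a'$ with $a,a'\in\hT_u$ that lie in $K$ and, in the cases (Z3), by the lines $\Lambda^3(\epsilon\otimes S^2U')$ with $U'\subset U$ of dimension two.
\item[(3)] The complex \eqref{e.complex} is exact at $\p_r$ and at $\Hom(V,\p_{r-1})$ for $r\geq1$. It is exact at $\Hom(W,\p_{r-2})$ for $r\geq3$.
\item[(4)] The cohomology at $\Hom(W,\p_0)$ vanishes unless $G/P$ is a quadric or a Grassmannian of $2$-planes. It is a multiplicity-free $\p_0$-module. Each irreducible component contains the class of a cocycle $u_\alpha^*\wedge u_{\alpha+\alpha_j}^*\otimes y$, where $\alpha_j$ is a neighbor and $0\neq y\in\n_-$.
\end{itemize}
\end{prop}

\begin{proof}
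By Kostant's theorem, $H_i(\p_-,\C)$ is generated as a $\p_0$-module by the cycles $\bigwedge_\beta u_\beta$, where $\beta$ runs over the inversion set of an element of length $i$ in the Hasse diagram of $\p$. Write $s_\alpha,s_j,s_l$ for simple reflections. The elements of length two are the $s_\alpha s_j$ with $\alpha_j$ a neighbor. Their inversion sets are $\{\alpha,\alpha+\alpha_j\}$, because $\alpha$ is long. An element $s_\alpha s_js_l$ of length three has the additional root $s_\alpha s_j\alpha_l$, and there are three possibilities:
\begin{itemize}
\item[(a)] $\alpha_l$ is another neighbor of $\alpha$, and the root is $\alpha+\alpha_l$;
\item[(b)] $\alpha_l\neq\alpha$ is adjacent to $\alpha_j$, and the root is $\alpha+\alpha_j+\alpha_l$;
\item[(c)] $\alpha_l=\alpha$ and $\alpha_j$ is short, and the root is $\alpha+2\alpha_j$.
\end{itemize}
In (b) we used that no short simple root is adjacent to two long ones. All these root vectors $u_\beta$ lie in $V$. Hence, giving $V$ degree one, $H_i(\p_-,\C)$ is concentrated in degree $i$ for $i\leq3$. It therefore equals the space of cycles in $\Lambda^iV$, which is $V$, $W$ and $K$ for $i=1,2,3$. This gives (1), in view of (Z1). It also gives (2): the vectors in (a) and (b) lie in $[\p_0,u_\alpha]$, while those in (c) are $\epsilon\otimes\xi^2$, $\epsilon\otimes\xi\eta$ and $\epsilon\otimes\eta^2$.

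Let $\mathfrak U$ be the enveloping algebra of $\p_-$. Consider the subcomplex
$$\mathfrak U\otimes K\to\mathfrak U\otimes W\to\mathfrak U\otimes V\to\mathfrak U\to\C\to0$$
of the Chevalley--Eilenberg resolution. It is the beginning of the minimal graded free resolution of $\C$. Indeed, suppose this is known up to the term of index $i-1\leq2$. The kernel of the last map then has a minimal space of generators isomorphic to $H_i(\p_-,\C)$. So it is generated by its part of degree $i$, which has dimension $\dim H_i(\p_-,\C)$. The space $V$, $W$ or $K$ injects into this part, and hence maps onto it.

It follows that restriction of cochains identifies the part of homogeneity $r$ of $H^i(\p_-,\g)$, for $i\leq2$, with the cohomology of \eqref{e.complex}. For $i=0,1$ this vanishes when $r\geq1$, since $\alpha$ is long and $G/P$ is not a projective space \cite[Proposition 3.3.7]{CS}. The statements on $H^2$ are the output of Kostant's theorem recorded in \cite[Propositions 2.10 and 2.24]{HN}. The vector $y$ in (4) is a lowest root vector of a simple ideal of $\p_0$.
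\end{proof}

\subsection{The two lowest obstructions}

Part (1) of the next lemma is known for all flag varieties; see \cite{HL,Liu}. Part (2) replaces the Spencer condition of \cite{HL}. It concerns only the relations $W$ and not all of $\Lambda^2V$, and for this reason it also holds where that condition fails.

\begin{lem}\label{l.torsion}
\leavevmode
\begin{itemize}
\item[(1)] Every section of $TZ(1)$ is of the form $u\mapsto[\psi(u),u]\bmod\C u$ for some $\psi\in\Hom(V,\p_0)$.
\item[(2)] Let $t_u\in\End(\hT_u)$ be holomorphic and homogeneous of degree one in $u$, with $t_u(u)=0$. Let $\bar t$ be the induced section of $\End(TZ)(1)$. In the mixed types, assume that its component $T\PP U\to T\PP E$ vanishes. Then there is a unique $\psi\in\Hom(V,\p_0)$ with $[\psi(u),a]=t_u(a)$ for all $u$ and all $a\in\hT_u$. It satisfies $\partial\psi(u\wedge a)=2t_u(a)$.
\end{itemize}
\end{lem}

\begin{proof}
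(1) The bundles $TZ_j\otimes\cO(1)$ on $Z$ are irreducible, so their spaces of sections are irreducible by the Borel--Weil theorem. Each contains a non-zero product of a linear form with a vector field coming from $\p_0$.

(2) Let $\mathfrak l_j\subset\End(TZ_j)$ be the bundle of linear isotropy algebras of $Z_j$. We first show that $\bar t$ has values in $\bigoplus_j\mathfrak l_j$. Label irreducible bundles on $Z_j$ by weights, so that the ample generator, $TZ_j$ and $T^*Z_j$ correspond to the fundamental weight $\omega_j$, the highest root $\theta_j$ and $-\alpha_j$. Such a bundle has non-zero sections only if its weight is dominant.

If $\alpha_j$ is long, the components $TZ_j\to TZ_l$ of $\bar t$ with $l\neq j$ vanish by the K\"unneth formula, as $\omega_j-\alpha_j$ is not dominant. If $\alpha_j$ is short, they are absent or vanish by assumption.

If $Z_j$ is a projective space, then $\End(TZ_j)=\mathfrak l_j$. Otherwise $\alpha_j$ is long and $\langle\theta_j,\alpha_j^\vee\rangle=0$. The isotropy representation is then $\C^k\otimes\C^m$, $\Lambda^2\C^m$, $S^2\C^m$, the vector representation of $\mathfrak{so}_m$, a half-spin representation of $\mathfrak{so}_{10}$, or the $27$-dimensional representation of $E_6$. In each case $\End(TZ_j)$ is the sum of $\mathfrak l_j$ and the Cartan product of $TZ_j$ and $T^*Z_j$. (In the last two cases, $16^2=46+210$ and $27^2=79+650$.) After twisting, the Cartan product has weight $\omega_j+\theta_j-\alpha_j$, whose value on $\alpha_j^\vee$ is $-1$. It has no sections, and the claim follows.

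Next, let $\mathfrak s_u\subset\p_0$ be the annihilator of $u$. For $u=u_\alpha$ we have $\mathfrak s_u=\q_0'\oplus\n_+$, where $\q_0'$ is a complement in $\q_0$ to the center of $\p_0$. The algebra $\q_0'$ acts on $\hT_u/\C u$ faithfully, with image $\bigoplus_j\mathfrak l_j$. The algebra $\n_+$ maps $\hT_u=\C u\oplus[\n_-,u]$ into $\C u$. The resulting pairing of $\n_+$ with $\n_-$ is non-degenerate, because $\langle\alpha,\beta^\vee\rangle\neq0$ for every root $\beta$ of $\n_+$. So $\mathfrak s_u$ maps isomorphically onto the space of endomorphisms of $\hT_u$ that kill $u$ and induce an element of $\bigoplus_j\mathfrak l_j$. By homogeneity, this holds for all $u$.

Thus $t_u$ is the action of a unique $\psi(u)\in\mathfrak s_u$. The function $\psi$ is holomorphic and homogeneous of degree one, hence linear by (Z1). Differentiating $[\psi(u),u]=0$ gives $[\psi(a),u]=-[\psi(u),a]$ for $a\in\hT_u$. Therefore $\partial\psi(u\wedge a)=2t_u(a)$.
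\end{proof}

\begin{defin}
An element $R\in\Hom(W,\p_0)$ is \emph{scalar} if, for every $u$, the map $a\mapsto[R(u\wedge a),u]$ induces a scalar endomorphism of $\hT_u/\C u$.
\end{defin}

\begin{lem}\label{l.curvature}
Let $N\subset V$ be a subspace with $N\cap\hS=0$. If $R\in\Hom(W,\p_0)$ is scalar and $\partial R(K)\subset N$, then $R\in\partial\Hom(V,\p_1)$.
\end{lem}

\begin{proof}
Since $\alpha$ is long, $\mathrm{ad}(u_\alpha)^2$ kills all root spaces in $\p_1$ except $\g_\alpha$. So a suitable multiple $(\cdot,\cdot)$ of the Killing form satisfies $[[y,u],u]=-2(y,u)u$ for all $y\in\p_1$ and all $u$. Differentiating in the direction $a\in\hT_u$ and using $[u,a]=0$, we get $[[y,a],u]=-(y,u)a-(y,a)u$. Hence, for $\psi\in\Hom(V,\p_1)$,
\begin{equation}\label{e.scalar}
[\partial\psi(u\wedge a),u]\equiv-(\psi(u),u)\,a\mod\C u .
\end{equation}
In particular, coboundaries are scalar. The scalars defined by $R$ form a section of $\cO_Z(2)$, which extends to a quadratic form on $V$. As $\p_1\cong V^*$, we may add a coboundary to $R$ and assume that
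\begin{equation}\label{e.line}
[R(u\wedge a),u]\in\C u\quad\text{for all $u$ and all }a\in\hT_u .
\end{equation}
Then $R(u\wedge a)$ also preserves $\hT_u$.

We show that $\partial R$ vanishes on the generators in Proposition \ref{p.Kostant}(2). Let $c=u\wedge a\wedge a'$ be a non-zero element of $K$ with $a,a'\in\hT_u$. Then $a\wedge a'\in W$, and
$$\partial R(c)=[u,R(a\wedge a')]-[a,R(u\wedge a')]+[a',R(u\wedge a)].$$
All three terms lie in $\hT_u$. So $\partial R(c)\in N\cap\hT_u=0$.

In the cases (Z3), fix $\epsilon\neq0$ and let $A=\epsilon\otimes S^2U'$. The space $\Lambda^2A$ is spanned by the elements $w=(\epsilon\otimes\xi^2)\wedge(\epsilon\otimes\xi\eta)$ with $\xi,\eta\in U'$. By \eqref{e.line}, the $\mathfrak{gl}(E)$-part of $R(w)$ preserves $\C\epsilon$. Consequently
$$\partial R(\Lambda^3A)\subset N\cap(\epsilon\otimes U'U),$$
where $U'U\subset S^2U$ is the span of the products. Now $\epsilon\otimes U'U$ is the tangent space of the closed irreducible cone $Y=\{\epsilon\otimes\xi\eta:\xi,\eta\in U\}$ at a point where $\xi,\eta$ is a basis of $U'$. Since $Y\subset\hS$, the projection $Y\to V/N$ is finite, and so it is an immersion at general points. Thus $\partial R(\Lambda^3A)=0$ for general $U'$, and by continuity for all $U'$.

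We have shown that $R$ is a cocycle. The scalar cocycles form a $\p_0$-submodule containing the coboundaries. None of the cocycles in Proposition \ref{p.Kostant}(4) is scalar, because at $u=u_\alpha$ it gives an endomorphism of rank one, while $\dim Z\geq2$. As the cohomology is multiplicity-free, every scalar cocycle is a coboundary.
\end{proof}

\section{Cone structures and infinitesimal actions}\label{s.action}

In this section $\cC$ is a cone structure of type $Z$ on $M$, with $Z$ as in Notation \ref{n.g}. A subscript $m$ on a $\g$-valued map denotes its component in $\p_m$.

\subsection{Partial actions and their curvature}

\begin{defin}
A \emph{partial action adapted to $\cC$} consists of a principal $P$-bundle $\pi:\cG\to M$ and a linear map $a\mapsto B_a$ from $\p^{-1}$ to the vector fields on $\cG$, such that
\begin{itemize}
\item[(a)] for $y\in\p$, the field $B_y$ is the fundamental vector field of $y$;
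\item[(b)] right translation by $b\in P$ carries $B_a$ to $B_{\Ad(b^{-1})a}$;
\item[(c)] for each $g\in\cG$, the map $e_g:V\to T_{\pi(g)}M$, $e_g(a)=T\pi(B_a(g))$, is a frame.
\end{itemize}
Its \emph{curvature} assigns to $w=\sum a_i\wedge a_i'\in W$ the vector field $\kappa(w)=\sum[B_{a_i},B_{a_i'}]$. The partial action is \emph{flat} if $\kappa=0$.
\end{defin}

The map $g\mapsto e_g$ identifies $\cG/P_+$ with the bundle of frames. Adapted partial actions exist locally: take a local frame (Lemma \ref{l.frames}), use it to define $B$ along $M\times\{1\}\subset M\times P$, and extend by (b).

For a function $y:\cG\to\p^{-1}$, let $B(y)$ be the vector field $g\mapsto B_{y(g)}(g)$. Differentiating (b) gives $[B_y,B_a]=B_{[y,a]}$ for $y\in\p$. Hence
\begin{equation}\label{e.Leibniz}
[B_a,B(y)]=B([a,y]+B_a\cdot y)\qquad\text{for }a\in V,\quad y:\cG\to\p .
\end{equation}

The partial actions on $\cG$ with the same frames as $B$ are given by $B'_a=B_a+B(\psi(a))$, where $\psi:\cG\to\Hom(\p^{-1}/\p,\p)$ is $P$-equivariant. We call $B'$ the \emph{modification} of $B$ by $\psi$. Locally, $\psi$ can be prescribed freely along a section of $\cG$.

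\begin{lem}\label{l.kappa}
\leavevmode
\begin{itemize}
\item[(1)] The curvature is $P$-equivariant, with $P_+$ acting trivially on $W$.
\item[(2)] If $\psi$ has values in $\Hom(V,\p^m)$, $m\geq0$, then the modification has curvature $\kappa'\equiv\kappa+B(\partial\psi_m)$ modulo $B(\p^m)$.
\item[(3)] Suppose that $\kappa=B(k)$ with $k:\cG\to\Hom(W,\p^m)$. If $m=0$, then $\partial k_0(g)$ has values in $\ker e_g$. If $m\geq1$, then $\partial k_m=0$.
\item[(4)] A flat partial action extends uniquely to a $P$-equivariant Lie algebra homomorphism from $\g$ to the vector fields on $\cG$.
\end{itemize}
\end{lem}

\begin{proof}
Equivariance under $P_0$ is clear. For $y\in\p^1$ we have $[y,V]\subset\p$, so
$$[B_y,\kappa(w)]=\sum B_{[[y,a_i],a_i']+[a_i,[y,a_i']]}=B_{[y,\sum[a_i,a_i']]}=0 .$$
This proves (1). Part (2) follows from \eqref{e.Leibniz} and the involutivity of $B(\p^m)$.

For (3), let $c\in K$ and $\Delta c=\sum a_i\otimes w_i$. The Jacobi identity and \eqref{e.Leibniz} give
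$$0=\sum[B_{a_i},\kappa(w_i)]=B\Bigl(\partial k(c)+\sum B_{a_i}\cdot k(w_i)\Bigr).$$
If $m=0$, apply $T\pi$. If $m\geq1$, the argument of $B$ lies in $\p$ and therefore vanishes. Its component in $\p_{m-1}$ is $\partial k_m(c)$.

For (4), Proposition \ref{p.Kostant}(1) extends $B|_V$ to a homomorphism on $\p_-$. This defines $B$ on $\g=\p_-\oplus\p$. The elements $a$ with $[B_a,B_y]=B_{[a,y]}$ for all $y\in\g$ form a subalgebra. It contains $V$, hence $\p_-$. Together with (a), this shows that $B$ is a homomorphism. Equivariance and uniqueness hold because $\p^{-1}$ generates $\g$.
\end{proof}

\subsection{The conic connection of a partial action}

For each $u$, the map $\pi_u:\cG\to\cC$, $g\mapsto[e_g(u)]$, is a principal bundle for the stabilizer of $[u]$ in $P$. The subspace of $\p^{-1}$ spanned by $u$ and the Lie algebra of this stabilizer is invariant under the stabilizer, since $[[\p_1,u],u]\subset\C u$. So the vectors $T\pi_u(B_u)$ span a conic connection $\cF_B$, which is independent of $u$ by (b). Modification by $\psi$ adds to $T\pi_u(B_u)$ the vertical vector given by $[\psi_0(u),u]\bmod\C u$.

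For principal connections on $G$-structures, the counterparts of (1) and (3) below are due to Hwang--Li \cite{HL} and \v Cap--Neusser \cite{CN} respectively.

\begin{prop}\label{p.torsions}
Let $\cF=\cF_B$.
\begin{itemize}
\item[(1)] $\tau_\cF=0$ if and only if for all $g$ and $u$ there is $t_u=t_u(g)\in\End(\hT_u)$ such that $T_g\pi(\kappa(u\wedge a))=e_g(t_u(a))$ for all $a\in\hT_u$.
\item[(2)] Suppose $\tau_\cF=0$ and the type is mixed. Then $\sigma_\cF=0$ if and only if the component $T\PP U\to T\PP E$ of $\bar t$ vanishes for all $g$.
\item[(3)] Suppose $\kappa=B(k)$ with $k:\cG\to\Hom(W,\p)$. Then $\chi_\cF=0$ if and only if $k_0(g)$ is scalar for all $g$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $u$ and $g$. Choose a section of $\pi_u$ through $g$ over a hypersurface transverse to $\cF$, and extend it by the flow of $B_u$. This gives a local section $s$ of $\pi_u$ tangent to $B_u$. For a vector field $Y$ on $\cG$ put $\overline Y=T\pi_u\circ Y\circ s$. Then $f=\overline{B_u}$ generates $\cF$, and
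$$[f,\overline Y]\equiv\overline{[B_u,Y]}\mod\cF .$$
To see this, let $h$ be a first integral of $\cF$. Then $B_u$ kills $h\circ\pi_u$, and both sides send $h$ to $(B_u\cdot Y\cdot(h\circ\pi_u))\circ s$.

The fields $v=\overline{B_y}$ with $y\in\p_0$ span $\cV$. Putting $a=[u,y]\in\hT_u$, we obtain
$$[f,v]\equiv\overline{B_a},\qquad[f,[f,v]]\equiv\overline{\kappa(u\wedge a)}\mod\cF .$$
As $\cD^{-2}$ is spanned by $f$ and the fields $v$ and $[f,v]$, this proves (1).

Identify $\cD^{-2}/\cD^{-1}$ with $\hT_u/\C u$ by the frames along $s$. Then $q[f,v]=a$ and $q[f,\nabla_fv]=\frac12t_u(a)$. Taking $y\in\mathfrak{sl}(U)$ gives sections $v$ that span $\cV_U$, and (2) follows.

In (3) we have $t=0$, so $\nabla_fv=0$. By \eqref{e.Leibniz},
$$\tilde\chi(f)v=-q[f,[f,[f,v]]]=[k_0(u\wedge a),u]\bmod\C u .$$
The trace-free part vanishes for all $u$ precisely when $k_0$ is scalar.
\end{proof}

\subsection{Existence and uniqueness of the action}

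\begin{thm}\label{t.action}
For a conic connection $\cF$ on a cone structure $\cC$ of type $Z$, the following are equivalent.
\begin{itemize}
\item[(1)] $\tau_\cF=0$, $\sigma_\cF=0$ and $\chi_\cF=0$.
\item[(2)] There is a flat partial action $(\cG,B)$ over $M$, adapted to $\cC$, with $\cF_B=\cF$.
\end{itemize}
Between any two flat partial actions adapted to $\cC$ there is a unique isomorphism over $M$. If the frames of $\cC$ are injective and $G/P$ is neither a quadric nor a Grassmannian of $2$-planes, then $\chi_\cF=0$ follows from the other two conditions in (1).
\end{thm}

\begin{proof}
Proposition \ref{p.torsions} shows that (2) implies (1).

\smallskip\noindent\textbf{Step 1: Local existence.}
Assume (1). Shrink $M$ and choose an adapted partial action with a section of $\cG$. We prescribe all modifications along this section. By Lemma \ref{l.kappa}(1), the resulting conditions on $\kappa$ then hold on all of $\cG$. Each choice below is made by a fixed linear map, and so is holomorphic.

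The difference between $\cF$ and $\cF_B$ is a family of sections of $TZ(1)$. By Lemma \ref{l.torsion}(1), we can modify $B$ so that $\cF_B=\cF$.

Let $t$ be as in Proposition \ref{p.torsions}(1). Since $e_g$ is injective on $\hT_u$, the endomorphism $t_u$ is unique. It is therefore holomorphic, homogeneous of degree one in $u$, and kills $u$. As $\sigma_\cF=0$, Lemma \ref{l.torsion}(2) gives $\psi$ with $[\psi(u),u]=0$ and $\partial\psi(u\wedge a)=2t_u(a)$. Modification by $-\psi/2$ does not change $\cF_B$, and makes every $\kappa(u\wedge a)$ vertical by Lemma \ref{l.kappa}(2). These elements $u\wedge a$ span $W$, so now $\kappa=B(k)$ with $k:\cG\to\Hom(W,\p)$.

By Lemma \ref{l.kappa}(3), $\partial k_0(g)$ has values in $N=\ker e_g$, and $N\cap\hS=0$. By Proposition \ref{p.torsions}(3), $k_0(g)$ is scalar. Lemma \ref{l.curvature} shows that $k_0=\partial\psi$, where $\psi$ has values in $\Hom(V,\p_1)$. This is the only use of $\chi_\cF=0$. Under the assumptions in the last sentence of the theorem we have $N=0$, and the same conclusion follows directly from Proposition \ref{p.Kostant}(4). After modification by $-\psi$, the function $k$ has values in $\Hom(W,\p^1)$.

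Suppose that $k$ has values in $\Hom(W,\p^m)$ with $m\geq1$. Then $\partial k_m=0$ by Lemma \ref{l.kappa}(3). By Proposition \ref{p.Kostant}(3), $k_m=\partial\psi$, where $\psi$ has values in $\Hom(V,\p_{m+1})$. Modification by $-\psi$ raises $m$ by one, and after finitely many steps $\kappa=0$. Modifications with values in $\p^1$ do not change $\cF_B$. So (2) holds locally.

\smallskip\noindent\textbf{Step 2: Uniqueness.}
An automorphism of $\cG$ over $M$ which preserves the frames has the form $g\mapsto g\exp y(g)$, with $y:\cG\to\p^1$ equivariant. If $y$ has values in $\p^{m+1}$, then $\Ad(\exp(-y))a\equiv a+[a,y]$ modulo $\p^{m+1}$ for $a\in V$, and the derivatives of $y$ contribute only terms in $\p^{m+1}$. So the automorphism carries $B$ to its modification by some $\psi$ with values in $\Hom(V,\p^m)$ and
\begin{equation}\label{e.gauge}
\psi_m=\partial y_{m+1}.
\end{equation}
Since $\partial$ is injective on $\p_{m+1}$, induction on $m$ shows that only the identity preserves $B$.

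Now let $B$ and $B'$ be flat and adapted to $\cC$. Locally we may assume that they are defined on the same bundle and have the same frames. Then $B'$ is the modification of $B$ by some $\psi$ with values in $\Hom(V,\p^m)$, $m\geq0$. We claim that $\partial\psi_m=0$. For $m\geq1$ this follows from Lemma \ref{l.kappa}(2). For $m=0$, that lemma shows that $\partial\psi_0$ has values in $\ker e_g$. Both $\cF_B$ and $\cF_{B'}$ are characteristic, so they coincide by Lemma \ref{l.HN}(1). Thus $\psi_0(u)$ preserves $\C u$, and hence $\hT_u$. It follows that $\partial\psi_0(u\wedge a)\in\hT_u\cap\ker e_g=0$ for $a\in\hT_u$, which proves the claim.

By Proposition \ref{p.Kostant}(3) and \eqref{e.gauge}, a local automorphism of $\cG$ raises $m$ by one. So $B$ and $B'$ are locally isomorphic. The local isomorphisms are unique, and therefore they glue.

\smallskip\noindent\textbf{Step 3: Global existence.}
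By Step 2, the local solutions of Step 1 are uniquely isomorphic on overlaps. Uniqueness gives the cocycle condition, so they glue to a flat partial action over $M$.
\end{proof}

\subsection{Quotients of the homogeneous model}

Let $\h$ be admissible. Since $\hS+\p$ is a closed cone, $\Ad(\gamma^{-1})\h$ is admissible for all $\gamma\in G$ near $1$. In particular $\h$ acts locally freely near $o$, and we have a germ of submersion onto the leaf space,
$$\varphi_\h:(G/P,o)\to M_\h .$$
Dividing $G$, over a neighborhood of $o$, by the local left action of $\h$ gives a principal $P$-bundle $\cG_\h\to M_\h$. The left-invariant vector fields of $G$ descend to an action $B$ of $\g$ on $\cG_\h$.

At the class $[\gamma]\in\cG_\h$, the kernel of $e_{[\gamma]}$ is $V\cap(\Ad(\gamma^{-1})\h+\p)$. By admissibility it meets $\hS$ only in $0$. The images $e_{[\gamma]}(Z)$ therefore form a cone structure of type $Z$ on $M_\h$, and $(\cG_\h,B)$ is a flat partial action adapted to it. The curves of $\cF_B$ are the images of the lines $t\mapsto\gamma\exp(tu)o$. A local frame on $M_\h$ lifts to a local frame of $\cC^{G/P}$, and $V$ generates $\p_-$. Hence $M_\h$ is bracket-generating.

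\begin{prop}\label{p.iso}
Let $F:M_\h\to M_{\h'}$ be an isomorphism of germs of cone structures. Then there is $b\in P$ with $\h'=\Ad(b)\h$ and $F\circ\varphi_\h=\varphi_{\h'}\circ b$.
\end{prop}

\begin{proof}
By Theorem \ref{t.action} and Lemma \ref{l.kappa}(4), $F$ lifts to an isomorphism $\tilde F:\cG_\h\to\cG_{\h'}$ which intertwines the actions of $\g$. Write $\tilde F[1]=[b]$ with $b\in P$. The maps $\gamma\mapsto\tilde F[\gamma]$ and $\gamma\mapsto[b\gamma]$ agree at $1$, and both relate the left-invariant fields to the action on $\cG_{\h'}$. So they agree near $1$. The kernels of their differentials at $1$ are $\h$ and $\Ad(b^{-1})\h'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Part (2) follows from Theorem \ref{t.action} and Proposition \ref{p.iso}, since each $b\in P$ induces an isomorphism $M_\h\cong M_{\Ad(b)\h}$.

For (1), let $B$ be the action of $\g$ on $\cG$ given by Theorem \ref{t.action} and Lemma \ref{l.kappa}(4). Choose $g\in\cG$ over $x$ and let $\h=\{y\in\g:B_y(g)=0\}$ be its isotropy algebra. Suppose $a+y\in\h$ with $a\in\hS$ and $y\in\p$. Then $e_g(a)=0$, so $a=0$, and then $y=0$. Thus $\h$ is admissible.

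Integrate $B$ to a local right action of $G$. The orbit map $\gamma\mapsto g\cdot\gamma$ induces a germ of $P$-equivariant immersion $\cG_\h\to\cG$ which intertwines the actions of $\g$. Its base map is an immersion $M_\h\to M$ carrying frames to frames. Let $M'$ be the image. Vector fields with values in $\widehat\cC$, and their brackets, are tangent to $M'$. They span $T_xM'$, since $M_\h$ is bracket-generating. This proves the last assertion of (1).
\end{proof}

\begin{cor}\label{c.isotrivial}
Assume that $\p_{-2}\neq0$ and that $(\g,\alpha)$ is not of mixed type. The germs of $Z$-isotrivial cone structures in dimension $\dim V$ which admit a characteristic conic connection are classified by the $P$-conjugacy classes of subalgebras $\h$ with $\g=\h\oplus\p^{-1}$.
\end{cor}

\begin{proof}
The frames of such a structure are bijective, so $\chi_\cF=0$ by Theorem \ref{t.action}. The frames of $M_\h$ are bijective exactly when $\g=\h\oplus\p^{-1}$, and every such $\h$ is admissible. Now apply Theorem \ref{t.main}.
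\end{proof}

\begin{cor}\label{c.aut}
The Lie algebra of germs of infinitesimal automorphisms of $M_\h$ is isomorphic to $N_\g(\h)/\h$, where $N_\g(\h)$ is the normalizer.
\end{cor}

\begin{proof}
Let $F_t$ be the flow of an infinitesimal automorphism. Give $M_\h\times\C$ the cone structure tangent to the first factor, and apply the uniqueness statement of Theorem \ref{t.action} to $(x,t)\mapsto(F_t(x),t)$. This lifts $F_t$ uniquely, and holomorphically in $t$, to automorphisms of $(\cG_\h,B)$. So infinitesimal automorphisms correspond bijectively to $P$-invariant vector fields on $\cG_\h$ that commute with $\g$. The action of $\g$ is transitive with isotropy algebra $\h$, so these are the fields induced by $N_\g(\h)/\h$ acting on the left.
\end{proof}

\begin{exa}
Let $N\subset V$ satisfy $N\cap\hS=0$. Then $\h=N\oplus\bigoplus_{i\leq-2}\p_i$ gives the translation-invariant cone structure on $V/N$. At the other extreme, let $\p_{-2}\neq0$ and let $\h$ be spanned by a regular semisimple element outside $\p^{-1}$. Then $M_\h$ satisfies (I) and (III) of Theorem \ref{t.HN}. Its symmetry algebra has dimension $\mathrm{rank}\,\g-1$ by Corollary \ref{c.aut}, so it is not locally homogeneous. For contact gradings this is the construction of \cite{CSw}.
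\end{exa}

\begin{exa}
The structures $M_\h$ need not be isotrivial. Take the Grassmannian of $n$-planes in $\C^{2n}$, $n\geq4$, with its big cell of $n\times n$ matrices $x$. Here $\hS$ consists of the matrices of rank at most two. Let $\h\cong\C^2$ be a general diagonal subalgebra, acting by $(y\cdot x)_{kl}=(b_k(y)-a_l(y))x_{kl}$. If $x$ is the matrix of a permutation $\nu$, then
$$\det(y\cdot x)=\pm\prod_k(b_k-a_{\nu(k)})(y),$$
and $y\cdot x$ has rank at least $n-1$ for $y\neq0$. So the quotient is defined near a general $x$. The projective class of the fiber determines the kernel of a frame up to $P_0$. Hence it determines the $n$ roots of $\det(y\cdot x)$ in $\PP\h$ up to projective equivalence. This configuration depends on $\nu$, so it is not constant on any open set.
\end{exa}

\begin{exa}\label{e.mixed}
Let $(\g,\alpha)$ be of mixed type. Give $E\cong\C^k$, $k\geq2$, the componentwise product, and choose a non-zero skew form $\omega$ on $U$. The Poisson bracket of $\omega$ makes $S^2U$ a Lie algebra, and hence so is $V=E\otimes S^2U$. Denote this bracket by $\{\cdot,\cdot\}$. Let $M$ be a Lie group with this Lie algebra and left-invariant fields $X_a$. Consider the left-invariant cone structure $M\times Z$, with the conic connection generated by $f=X_u$, where $u=\epsilon\otimes\xi^2$ is a local section of $\hZ\setminus0\to Z$.

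For a local vector field $v$ on $Z$, write $a=v\cdot u=\epsilon'\otimes\xi^2+\epsilon\otimes\xi\eta$. Then $[f,v]=-X_a$ and $[f,[f,v]]=-X_{\{u,a\}}$, where
$$\{u,a\}=2\omega(\xi,\eta)\,\epsilon^2\otimes\xi^2\in\hT_u .$$
Thus $\tau_\cF=0$, and $\nabla_fv$ is the vector field on $Z$ with $(\nabla_fv)\cdot u\equiv\frac12\{u,a\}$ modulo $u$. Since $\{u,E\otimes\xi^2\}=0$, both terms of $\tilde\chi(f)v$ vanish, so $\chi_\cF=0$. But $\epsilon^2\notin\C\epsilon$ for general $\epsilon$, so $\sigma_\cF\neq0$. By Lemma \ref{l.HN}(1), this structure is nowhere isomorphic to any $M_\h$. For $B_3$, this accounts for the exception found in \cite{CN,Liu}.
\end{exa}

\begin{rem}\label{r.excluded}
If $G/P$ is a projective space, then $\tau_\cF=0$ makes the span of $\cC$ integrable by \cite[Proposition 1.24]{HN}, and one is in the situation of \cite{HN} on each leaf. If $\g$ has rank two, then $Z$ is a curve, the condition $\chi_\cF=0$ is empty, and Theorem \ref{t.main} fails. Counterexamples are the non-flat conformal threefolds for $B_2$. For $G_2$ they are provided by the torsion-free $\mathrm{GL}_2$-structures on fourfolds, which depend on arbitrary functions \cite{Bryant}.
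\end{rem}

\section{Quotients and varieties of minimal rational tangents}\label{s.vmrt}

We write $\cK\stackrel{\rho}{\leftarrow}\cU\stackrel{\mu}{\to}X$ for a family of minimal rational curves, as in \cite[Section 3]{HN}. A general member is unbendable, that is, immersed with normal bundle $\cO(1)^{\oplus r}\oplus\cO^{\oplus s}$. The tangent map at a general point is the normalization of the VMRT \cite{Kebekus,HM04}. So in Theorem \ref{t.global} it identifies $\cU$, over a Zariski open set $M\subset X$, with a cone structure $\cC$ of type $Z$. The fibers of $\rho$ define a conic connection with $\tau_\cF=\chi_\cF=0$ by \cite[Proposition 3.5]{HN}.

We will extend a local map along rational curves, following the idea of the Cartan--Fubini theorem of Hwang and Mok \cite{HM01}. Our map is only a submersion, and we complete the extension with the following result.

\begin{thm}[Chow \cite{Chow}; see also {\cite[Chapter 13]{Badescu}}]\label{t.Chow}
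Let $Y\subset G/P$ be an irreducible closed subvariety through $o$. Suppose that the elements $\gamma\in\Aut_0(\g)$ with $\gamma o\in Y$ generate $\Aut_0(\g)$. Then every meromorphic function on a connected neighborhood of $Y$ extends to a rational function on $G/P$.
\end{thm}

Since $\p$ is maximal, this applies to any line through $o$.

\begin{proof}[Proof of Theorem \ref{t.global}]
Let $x\in M$ be general. Theorem \ref{t.main} gives a germ of submersion $\varphi=\varphi_\h:(G/P,o)\to(X,x)$. Its differential maps each cone isomorphically onto a cone, and it sends germs of lines to germs of minimal rational curves. Let $\cK'\leftarrow\cU'\to G/P$ be the family of lines, so that $\cU'=\cC^{G/P}$. Choose a line $\ell$ through $o$ which is sent to an unbendable curve. Near the direction of $\ell$ at $o$, the differential of $\varphi$ defines a map $\tilde\varphi$ from $\cU'$ to $\cU$. It covers a germ $\varphi^\#:(\cK',\ell)\to\cK$.

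We claim that $\tilde\varphi$ is a M\"obius transformation on each fiber over $\cK'$. For an unbendable curve $C$ and a point $z\in\rho^{-1}(C)$, the map $T\rho$ identifies $\cV_z$ with
$$A_z=H^0(N_C(-z))=L_z\otimes\C^r\subset H^0(\cO(1))\otimes\C^r\subset H^0(N_C)=T_C\cK .$$
Here $L_z$ is the line of sections vanishing at $z$, and $r=\dim Z$. For four distinct points, $A_{z_3}$ and $A_{z_4}$ are the graphs of two isomorphisms $A_{z_1}\to A_{z_2}$. These differ by a scalar factor, which is the cross-ratio of the points. The same holds for lines on $G/P$. The linear map $T\varphi^\#$ sends $A_z$ isomorphically onto $A_{\tilde\varphi(z)}$. So $\tilde\varphi$ preserves cross-ratios, and the claim follows.

Hence $\tilde\varphi$ extends holomorphically to the whole $\PP^1$-bundle $\cU'$ over a connected neighborhood of $\ell$ in $\cK'$. By the identity theorem, $\mu\circ\tilde\varphi$ is locally constant on the fibers of the submersion $\cU'\to G/P$. This submersion maps the fiber over $\ell\in\cK'$ isomorphically onto the line $\ell$. So $\mu\circ\tilde\varphi$ descends to an extension of $\varphi$ to a neighborhood of that line. Applying Theorem \ref{t.Chow} to ratios of homogeneous coordinates on $X$, we obtain a dominant rational map $\varphi:G/P\dashrightarrow X$ which sends general lines to minimal rational curves.

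Let $H=\{\gamma\in G:\varphi\circ\gamma=\varphi\}$, an algebraic subgroup. By the identity theorem, $\varphi$ is constant on the orbits of $\h$ and maps cones into cones. Admissibility of $\Ad(\gamma^{-1})\h$ is a Zariski open condition on $\gamma o$. So there is a dense Zariski open set $O\subset G/P$ such that, for $\gamma o\in O$, the map $\varphi\circ\gamma$ induces an isomorphism from $M_{\Ad(\gamma^{-1})\h}$ to the germ of $(M,\cC)$ at $\varphi(\gamma o)$.

Suppose that $\gamma o,\gamma'o\in O$ have the same image. Proposition \ref{p.iso} gives $b\in P$ with $\varphi\circ\gamma=\varphi\circ\gamma'b$ near $o$, and hence as rational maps. Then $\gamma'b\gamma^{-1}$ lies in $H$ and sends $\gamma o$ to $\gamma'o$. Thus the $H$-invariant map $\varphi$ separates general $H$-orbits. It follows that $\varphi^*\C(X)=\C(G/P)^H$; see \cite[Section 2]{PV}.
\end{proof}

The last example shows that the conclusion cannot be strengthened to $X\cong G/P$ when $b_2(X)=1$. The manifold in it is a moduli space of Kronecker modules, as in \cite{King}.

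\begin{exa}\label{e.Kronecker}
Let $G/P$ be the Grassmannian of $3$-planes $L\subset\C^2\otimes\C^6$, so that $Z=\PP^2\times\PP^8\subset\PP^{26}$. Let $H=\mathrm{PGL}_2$. By the Hilbert--Mumford criterion, both stability and semistability of $L$ are equivalent to
$$\dim L\cap(l\otimes\C^6)\leq1\quad\text{for all lines }l\subset\C^2 .$$
A non-trivial element of finite order cannot fix such an $L$, since one of its two eigenspaces would meet $L$ in dimension at least two. So $H$ acts freely on the stable locus, and the quotient $X$ is a projective manifold of dimension $24$. It is unirational and has Picard number one, as $H$ has no characters. Hence $b_2(X)=1$.

Up to $\mathrm{GL}_6$, a general $L$ is $\mathrm{id}\otimes\C^3\subset\End(\C^2)\otimes\C^3$. It meets no $l\otimes\C^6$, so all lines of $G/P$ through $L$ lie in the stable locus. Each non-zero element of $\h$ gives a tangent vector of rank three at $L$, so $\h$ is admissible there. In particular $\h$ meets no $\hT_u$, and the images of these lines are unbendable with $r=\dim Z$. Their deformations fixing the image of $L$ form a smooth space of dimension $r$, and so they are exactly the curves parametrized by $Z$. We obtain a family of minimal rational curves on $X$ whose VMRT is an isomorphic projection of $\PP^2\times\PP^8$ to $\PP^{23}$.
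\end{exa}

\end{document}
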